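\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cW}{\mathsf{W}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Short Proof of the Bounds on Stability]
{A Short Proof of the Arithmetical Bounds on the Besicovitch-Stability of Noisy Tilings}
\author{Claude}
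\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gayral and Sablik proved that deciding whether a subshift of finite type is
stable under Bernoulli noise, for the Besicovitch distance, is $\Pi_2$-hard and
belongs to $\Pi_4$. We give a short, self-contained proof of both bounds. The
lower bound needs neither aperiodic tilings nor percolation. Five local rules
draw triangles on an empty background, a Turing machine selects their sizes, and
the subshift is stable exactly when infinitely many sizes occur. The upper bound
follows from a compactness argument on finite-dimensional marginals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subshift of finite type (\emph{SFT}) is the set of colourings of $\Z^d$ that
avoid a finite list of patterns. Since the work of Berger~\cite{Ber66} and
Robinson~\cite{Rob71}, the usual way to show that a property of two-dimensional
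SFTs is undecidable has been to run Turing machines inside a hierarchical
aperiodic tiling.

One such property is the resistance of a SFT to noise. Suppose that the rules are
waived at a sparse random set of cells. Must the result agree with a genuine
tiling outside a set of small density? Durand, Romashchenko and
Shen~\cite{DuRoShe12} built aperiodic tilings for which it must. Gayral and
Sablik~\cite{GaySa21} turned the question into a property of invariant measures,
called \emph{stability}, and showed that it is decidable in dimension one. They
then proved~\cite{GaySa23} that stability is $\Pi_2$-hard in dimension two, and
belongs to $\Pi_4$ in any dimension. Their lower bound combines coloured Robinson
tilings, a percolation estimate and a Toeplitz encoding of the input of the
machine. Their upper bound goes through effective coverings of several spaces of
measures by balls centred on periodic measures. We know of no other proof of
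these bounds.

In this article, we prove the same two bounds (Theorems~\ref{thm:Lower}
and~\ref{thm:Upper}) by elementary means. The definitions are recalled in
Section~\ref{sec:Framework}.

For the lower bound, we do not force computations to take place. Our tilings
consist of triangles on an empty background, and a machine running along the left
side of each triangle checks its size. A single infinite triangle may also fill
the plane. Its columns are rigid, so a noisy version of it can only be repaired by
cutting it into finite triangles. This can be done at an arbitrarily small cost
exactly when arbitrarily large sizes are accepted. We use triangles because,
having no parallel sides, they cannot degenerate into infinite strips, in which no
size would be checked. The geometry is set up in Section~\ref{sec:Triangles}, and
the reduction is carried out in Section~\ref{sec:Lower}.

For the upper bound, in Section~\ref{sec:Upper}, we approximate sets of invariant
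measures from the outside, by linear conditions on their marginals. No
approximation by periodic measures is then needed.

Several ingredients are borrowed. The rule that produces triangles, and the growth
argument in Lemma~\ref{lem:Filled}, come from the filling process studied by Salo
and Schabanel~\cite{SaSc22}. Starting a machine from a marked cell goes back to
Wang~\cite{Wang63}, and finite obstacles that enclose tilings were used by Sablik
and Theyssier~\cite{SaThe11} for cellular automata. Lemma~\ref{lem:Packing} is the
classical exhaustion argument behind Vitali's covering theorem. Creating
instability by resampling a bit at noisy cells, the weak-* convergence of noisy
measures to noiseless ones, and the order of the four quantifiers in the upper
bound are all taken from Gayral and Sablik~\cite{GaySa21,GaySa23}. Locally
invariant marginals are studied by Chazottes, Gambaudo, Hochman and
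Ugalde~\cite{CGHU12}. What we need from these works is proved again below.


\section{General Framework} \label{sec:Framework}

This section restates the definitions of~\cite{GaySa23} in terms of random
configurations, and lists the classical facts that we use.

\subsection{Noisy SFTs and Besicovitch Stability}

Let $\A$ be a finite alphabet and $\F$ a finite set of finite patterns on $\A$.
The SFT $\Omega_\F\subset\A^{\Z^d}$ consists of the configurations in which no
translate of a pattern of $\F$ occurs. A random configuration, or a tuple of them,
is \emph{stationary} if its joint law is invariant under translations. We write
$\M_\F$ for the set of invariant probability measures on $\Omega_\F$, and
$B_n=\llbracket -n,n\rrbracket^d$.

\begin{definition}[Noisy Measures]
An \emph{$\epsilon$-noisy pair} is a stationary pair $(x,b)$, with
$x\in\A^{\Z^d}$ and $b\in\{0,1\}^{\Z^d}$, such that:
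\begin{itemize}
\item the $b_z$ are independent Bernoulli variables of parameter $\epsilon$;
\item almost surely, each occurrence of a pattern of $\F$ in $x$ contains an
\emph{obscured} cell, that is, a cell $z$ with $b_z=1$.
\end{itemize}
The set of all possible laws of $x$ is denoted $\M_\F^\B(\epsilon)$.
\end{definition}

In~\cite{GaySa23}, any parameter at most $\epsilon$ is allowed. This gives the
same set $\M_\F^\B(\epsilon)$, since we can always obscure further cells
independently. In particular, this set increases with $\epsilon$.

\begin{definition}[Stability]
The Besicovitch distance from an invariant measure $\mu$ to $\M_\F$ is
\[
d_B(\mu,\M_\F)=\inf \Prob(x_0\neq y_0),
\]
where the infimum runs over stationary pairs $(x,y)$ such that $x$ has law $\mu$
and $y\in\Omega_\F$ almost surely. Set
\[
D_\F(\epsilon)=\sup\left\{d_B(\mu,\M_\F) : \mu\in\M_\F^\B(\epsilon)\right\}.
\]
The SFT is \emph{stable} if it is non-empty and $D_\F(\epsilon)\to0$ as
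$\epsilon\to0$.
\end{definition}

By the ergodic theorem, $\Prob(x_0\neq y_0)$ is also the expected density of the
cells where $x$ and $y$ differ.

The probability measures on $\A^{\Z^d}$ form a compact metrisable space for the
weak-* topology, in which $\mu_k\to\nu$ means convergence on every cylinder. If
$\mu_k\to\nu$ and $G$ is open, then $\liminf\mu_k(G)\geq\nu(G)$.

\subsection{Decidability and the Arithmetical Hierarchy}

A problem is in $\Pi_k$ if it can be expressed by $k$ alternating quantifiers over
the integers, the first being universal, followed by a decidable predicate. It is
$\Pi_k$-hard if every $\Pi_k$ problem reduces to it through a computable map. We
study the set $P_{stab}$ of those $\F$ for which $\Omega_\F$ is stable. We use
three standard facts.
\begin{itemize}
\item The set $P_{total}$ of Turing machines that halt on every input is
$\Pi_2$-hard~\cite[Chapter IV]{Soa87}.
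\item The condition $\Omega_\F\neq\emptyset$ is $\Pi_1$. By compactness, it says
that each $B_n$ has a colouring with no forbidden pattern.
\item First-order sentences about real numbers, built from linear inequalities
with rational coefficients, are decidable (by Fourier--Motzkin elimination, see
also~\cite{FeRa75}).
\end{itemize}


\section{Triangles in the Plane} \label{sec:Triangles}

We work in $\Z^2$, with basis $e_1$ (rightwards) and $e_2$ (upwards). The two
lemmas of this section involve no computation.

\begin{definition}[Triangles]
A \emph{triangle} of \emph{size} $n\geq0$ is a translate of
\[
T_n=\{(i,j)\in\Z^2 : i\geq0,\ j\geq0,\ i+j\leq n\}.
\]
Two cells are \emph{adjacent} if they differ by $\pm e_1$, $\pm e_2$ or
$\pm(e_1-e_2)$, and connected components refer to this adjacency. Two sets
\emph{touch} if they intersect or contain adjacent cells. A set $U\subset\Z^2$ is
\emph{filled} if no translate of $T_1=\{0,e_1,e_2\}$ has exactly two cells in $U$.
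\end{definition}

The three cells of $T_1$ are pairwise adjacent. Triangles are connected. They are
also filled, because each of the quantities $i$, $j$ and $-i-j$ reaches its
minimum over $T_1$ at two of the three cells.

\begin{lemma}[Components of Filled Sets] \label{lem:Filled}
Every finite component of a filled set is a triangle. If $U$ is a stationary
random filled set, then almost surely either $U=\Z^2$ or all the components of $U$
are finite.

\begin{proof}
Write $T(a_1,a_2,a_3)=\{(i,j): i\geq a_1,\ j\geq a_2,\ i+j\leq a_3\}$. Let $K$ be
a component of a filled set, and let $T=T(a_1,a_2,a_3)$ be a triangle contained in
$K$. A cell outside $T$ and adjacent to it lies in one of the three segments
\[
T(a_1-1,a_2,a_3)\setminus T,\qquad T(a_1,a_2-1,a_3)\setminus T,\qquad
T(a_1,a_2,a_3+1)\setminus T .
\]
Two consecutive cells of such a segment form a translate of $T_1$ together with a
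cell of $T$. So if one cell of the segment is in $K$, the whole segment is, and
$T$ extends to a larger triangle inside $K$ containing that cell. Enumerate $K$ so
that each cell after the first is adjacent to an earlier one. We see that $K$ is
an increasing union of triangles. Hence $K=T(a_1,a_2,a_3)$, where now
$a_1,a_2\in\Z\cup\{-\infty\}$ and $a_3\in\Z\cup\{+\infty\}$. This proves the first
claim.

If $K$ is infinite, then $a_1=-\infty$, $a_2=-\infty$ or $a_3=+\infty$. Take
respectively $v=(-2,1)$, $v=(1,-2)$ or $v=(1,1)$. For every $z\in\Z^2$, we then
have $z+kv\in K$ for all large $k$. But by the Poincar\'e recurrence theorem, a
stationary set $U$ almost surely has the following property: for all $z\notin U$
and all $v\in\Z^2$, we have $z+kv\notin U$ for infinitely many $k\geq1$. So,
almost surely, if $U$ has an infinite component then $U=\Z^2$.
\end{proof}
\end{lemma}

We call \emph{packing} a family of triangles, no two of which touch, that is
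invariant under $p\Z^2$ for some period $p\geq1$. Its sizes are bounded, and its
\emph{density} is that of the union of its triangles.

\begin{lemma}[Dense Packings] \label{lem:Packing}
If $R\subset\N$ is infinite, there are packings with sizes in $R$ whose density is
arbitrarily close to $1$.

\begin{proof}
Let $\alpha$ be the supremum of the densities of the packings with sizes in $R$.
Fix one of them, with density $\beta$, period $p$ and sizes at most $m$. For
$n\in R$, let $L$ be the least multiple of $p$ with $L\geq n+2$. Add the triangles
$z+T_n$ for $z\in L\Z^2$, and delete the old triangles that touch them. The result
is a packing of period $L$.

We count the covered cells of $\llbracket0,L-1\rrbracket^2$ as $n\to\infty$. The
new triangle covers $L^2/2-O(L)$ of them. Cut the square into $p\times p$ blocks.
Above its diagonal, $L^2/(2p^2)-O(L)$ blocks are at $\ell^\infty$ distance more
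than $m+1$ from all the new triangles, and each of these blocks keeps its
$\beta p^2$ covered cells. The new density is thus at least $(1+\beta)/2-O(1/L)$.
It follows that $\alpha\geq(1+\alpha)/2$, so $\alpha=1$.
\end{proof}
\end{lemma}


\section{Undecidability of the Stability} \label{sec:Lower}

We now reduce $P_{total}$ to $P_{stab}$, in dimension $d=2$.

\subsection{Description of the Tileset}

Given a Turing machine $M$, we first compute a deterministic machine $M'$, with
tape alphabet $\Gamma$, blank symbol $0\in\Gamma$, set of states $Q$, initial
state $q_0$ and a special state $q_*$. It starts on cell $0$ of a blank tape
indexed by $\N$, and has the following properties.
\begin{enumerate}
\item[(a)] It runs forever, never leaves the tape, and never writes $0$.
\item[(b)] The set $R$ of times at which its head is on cell $0$ in state $q_*$ is
infinite if and only if $M\in P_{total}$.
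\item[(c)] The number $s(n)$ of cells visited up to time $n$ is $o(n)$.
\end{enumerate}
To this end, $M'$ marks cell $0$ and simulates $M$ on all inputs, one after the
other, writing a substitute symbol in place of the blank. Each time a simulation
halts, it returns to cell $0$ and passes through $q_*$, which it uses for nothing
else. Moreover, whenever it reaches a new cell, it marks it and makes a round trip
to cell $0$ before resuming. The first visits to cells $k$ and $k+1$ are then at
least $2k$ steps apart, so $s(n)=O(\sqrt n)$.

Let $C=\Gamma\sqcup(Q\times\Gamma)$ be the set of possible contents of a tape
cell, with or without the head, and let $\iota=(q_0,0)$. The transition table of
$M'$ gives a map $f:C^3\to C$ which computes the next content of a cell from the
current contents of its left neighbour, itself and its right neighbour. It returns
the middle letter when no head is present, and we define it arbitrarily when there
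are several heads.

Our alphabet is $\A=C\sqcup\{\#,\square\}$. We call $\#$ a \emph{wall}, and say
that a cell holding $\square$ is \emph{empty}. The \emph{support} of a
configuration is the set of its non-empty cells. We extend $f$ to $\A^3$ by
reading both $\#$ and $\square$ as $0$.

\begin{definition}[Local Rules]
Consider a cell holding the letter $c$, whose upper, lower, right and left
neighbours hold $\cN$, $\cS$, $\cE$ and $\cW$. The cell is \emph{correct} if the
five rules below are satisfied.
\begin{enumerate}
\item \emph{Shape.} The number of $\square$ among $c,\cE,\cN$ is not exactly one.
\item \emph{Walls.} If $c\neq\square$ and $\cN\neq\square$, then both or neither
of them are walls.
\item \emph{Blank tape.} If $c\in\{\iota,0\}$, then $\cE\in\{0,\#,\square\}$.
\item \emph{Computation.} If $c,\cN\in C$ and $\cW\neq\#$, then
$\cN=f(\cW,c,\cE)$.
\item \emph{Corners.} Suppose $c\neq\square$ and $\cW=\square$. If $\cS=\square$,
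then $c=\iota$. If $\cN=\square$, then $c\in\{q_*\}\times\Gamma$.
\end{enumerate}
Let $\F=\F(M)$ be the set of patterns on the five-cell cross whose centre is not
correct.
\end{definition}

The set $\F(M)$ is computable from $M$, and $\Omega_\F$ contains the empty
configuration. Rule~1 says that the support is filled. Notice that Rule~4 does not
apply just to the right of a wall.

A \emph{valid triangle} is a pattern on a triangle, without $\square$, that gives
an element of $\Omega_\F$ when placed on an empty background. Rule~1 concerns
three pairwise adjacent cells, and the other rules concern a non-empty cell and
cells adjacent to it. The rules can therefore be checked separately on each
component of the support. With Lemma~\ref{lem:Filled}, this has two consequences:
\begin{itemize}
\item in a configuration of $\Omega_\F$, every finite component of the support is
a valid triangle;
\item any family of valid triangles, no two of which touch, gives a configuration
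of $\Omega_\F$ when placed on an empty background.
\end{itemize}

\begin{lemma}[Sizes] \label{lem:Sizes}
The size of a valid triangle belongs to $R$.

\begin{proof}
Consider a valid triangle on $T_n$. By Rules~5 and~3, its bottom row reads
$\iota\,0\cdots0$ up to its first wall. Let $r\geq1$ be the position of this wall,
with $r=n+1$ if there is none. By Rule~2, column $r$ contains only walls, and the
columns $i<r$ contain none.

If $(i,t+1)\in T_n$, then $(i,t)$ and $(i+1,t)$ are in $T_n$, and $(i-1,t)$ is
either in $T_n$ or in the empty column $-1$. So, by Rule~4 and induction on $t$,
the letter at $(i,t)\in T_n$ with $i<r$ is the content of cell $i$ at time $t$
when $M'$ is run on the tape $\llbracket0,r-1\rrbracket$. In this truncated run,
the head vanishes for good if it steps onto cell $r$. By Rule~5, the apex $(0,n)$
holds a head in state $q_*$. The head has thus not vanished, the truncated run
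agrees with the true one up to time $n$, and $n\in R$.
\end{proof}
\end{lemma}

Conversely, each size $n\in R$ occurs, and the machine takes up little room.
Define the \emph{core} of the triangle $z+T_n$ as the set of its cells $z+(i,j)$
with $i>s(n)$. At most $(s(n)+1)(n+1)=o(n^2)$ cells of the triangle lie outside
its core.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\fill[black!15] (0,0)--(1.5,0)--(1.5,6.5)--(0,8)--cycle;
\draw (0,0)--(8,0)--(0,8)--cycle;
\draw[line width=2pt] (1.5,0)--(1.5,6.5);
\node[left] at (0,0) {$\iota$};
\node[left] at (0,8) {$q_*$};
\node[below] at (1.5,0) {$\#$};
\node[rotate=90] at (.75,3.3) {\small run of $M'$};
\node at (3.7,1.8) {\small core};
\end{tikzpicture}
\caption{The valid triangle of Lemma~\ref{lem:Graft}. Time flows upwards.}
\label{fig:Graft}
\end{figure}

\begin{lemma}[Grafting] \label{lem:Graft}
Let $x\in\A^{\Z^2}$, and let $T$ be a triangle of size $n\in R$ whose cells are
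all non-empty and correct in $x$. Then some valid triangle on $T$ agrees with $x$
on the core of $T$.

\begin{proof}
We may assume that $T=T_n$. Put $s=s(n)\geq1$. Write the space-time diagram of
$M'$ in the columns $i<s$, write walls in column $s$, and copy $x$ in the columns
$i>s$, as in Figure~\ref{fig:Graft}. Place this pattern on an empty background.

Rule~1 holds because $T$ is filled. Rule~2 holds in each column, and Rule~5 holds
because $n\in R$. It remains to check Rules~3 and~4, which are void in column $s$.

In the columns $i<s$, Rule~3 holds because $M'$ never writes $0$: a tape cell
containing $\iota$ or $0$ has not been visited earlier, so the next one is still
unvisited. Rule~4 holds because tape cell $s$ stays blank up to time $n$, and the
wall is read as $0$.

In the columns $i>s$, Rule~3 is inherited from $x$. Rule~4 is void in column
$s+1$. Further right, it only applies at a cell whose upper neighbour is in $T$.
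The four cells involved are then in the core, so this rule is inherited from $x$
as well.
\end{proof}
\end{lemma}

\begin{theorem}[Lower Bound for Stability] \label{thm:Lower}
For every Turing machine $M$, we have $\F(M)\in P_{stab}$ if and only if
$M\in P_{total}$. Hence $P_{stab}$ is $\Pi_2$-hard, and in particular undecidable.
\end{theorem}

By property~(b), the theorem follows from Propositions~\ref{prop:Stable}
and~\ref{prop:Unstable} below.

\subsection{The Stable Case}

\begin{proposition} \label{prop:Stable}
If $R$ is infinite, then $\Omega_\F$ is stable.

\begin{proof}
Fix $\delta>0$. Apply Lemma~\ref{lem:Packing} to the elements of $R$ that are
large enough for the core to fill a proportion at least $1-\delta$ of the
triangle. We get a packing with sizes in $R$, all at most some $m$, whose cores
have density at least $1-2\delta$. Translating it by a uniform random vector
modulo its period gives a stationary random packing $\mathcal P$. The origin lies
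in one of its cores with probability at least $1-2\delta$.

Let $\mu$ be any invariant measure on $\A^{\Z^2}$, and let $x$ have law $\mu$,
independently of $\mathcal P$. We build a configuration $y$ in three steps.
\begin{enumerate}
\item[(i)] Copy every component of the support of $x$ that is a valid triangle.
\item[(ii)] On every $T\in\mathcal P$ that is disjoint from these components, and
whose cells are all non-empty and correct in $x$, write the valid triangle
constructed in Lemma~\ref{lem:Graft}.
\item[(iii)] Leave all other cells empty.
\end{enumerate}
A triangle used in~(ii) is connected, so it lies in a single component of the
support of $x$. That component was not copied in~(i), so the triangle touches none
of those that were. Hence $y\in\Omega_\F$. The construction is measurable and
commutes with translations, so $(x,y)$ is stationary.

Let $G$ be the set of configurations in which at least one of the following holds:
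\begin{itemize}
\item the origin is empty;
\item the component of the origin is a valid triangle;
\item all the cells of $B_m$ are non-empty and correct.
\end{itemize}
Suppose that $x\in G$ and that the origin lies in the core of some
$T\in\mathcal P$. Then $y_0=x_0$. This is clear in the first two cases. Otherwise,
$T\subset B_m$ lies in the component of the origin, which was not copied, so $T$
is used in~(ii). Consequently,
\begin{equation} \label{eq:Repair}
d_B(\mu,\M_\F)\leq 2\delta+1-\mu(G).
\end{equation}

The set $G$ is open, since each of the three conditions is witnessed by a finite
pattern. Moreover, $\nu(G)=1$ for every $\nu\in\M_\F$. Indeed, by
Lemma~\ref{lem:Filled}, $\nu$-almost surely either the support is $\Z^2$, or all
its components are finite and hence are valid triangles.

Now consider any $\epsilon_k\to0$ and $\mu_k\in\M_\F^\B(\epsilon_k)$. Along a
subsequence, $\mu_k$ converges to an invariant measure $\nu$. Under $\mu_k$, a
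given cell is incorrect with probability at most $5\epsilon_k$, so $\nu\in\M_\F$.
As $G$ is open, $\mu_k(G)\to1$ along this subsequence. Since the sequences were
arbitrary, \eqref{eq:Repair} gives
$\limsup_{\epsilon\to0}D_\F(\epsilon)\leq2\delta$. This holds for every
$\delta>0$.
\end{proof}
\end{proposition}

\subsection{The Unstable Case}

\begin{proposition} \label{prop:Unstable}
If $R\subset\llbracket0,h\rrbracket$ for some $h\in\N$, then
$D_\F(\epsilon)\geq\frac1{h+2}$ for every $\epsilon\in(0,1]$.

\begin{proof}
Let $b$ be a Bernoulli noise of parameter $\epsilon$. At each obscured cell, draw
a letter uniformly from $\{0,\#\}$, independently of everything else, and copy it
upwards until the next obscured cell. This defines $x\in\{0,\#\}^{\Z^2}$, and
$(x,b)$ is stationary. As $f(0,0,0)=0$, only Rule~2 can fail in $x$, and it can
only fail just below an obscured cell. Thus $(x,b)$ is an $\epsilon$-noisy pair.
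Each column of $x$ is a two-state Markov chain that switches with probability
$\epsilon/2$, so its walls have frequency $\frac12$ almost surely.

Consider any stationary pair $(x,y)$ with $x$ of this law and $y\in\Omega_\F$. By
Lemmas~\ref{lem:Filled} and~\ref{lem:Sizes}, almost surely one of two cases
occurs.
\begin{itemize}
\item The support of $y$ is $\Z^2$. By Rule~2, a column of $y$ then contains only
walls or no wall at all. It differs from the same column of $x$ with lower
frequency at least $\frac12$.
\item All the components of the support of $y$ are triangles of size at most $h$.
Among any $h+2$ consecutive cells of a column, one is then empty in $y$, whereas
$x$ has no empty cell.
\end{itemize}
In both cases,
\[
\liminf_{n\to\infty}\frac1n
\left|\left\{0\leq j<n : x_{(0,j)}\neq y_{(0,j)}\right\}\right|\geq\frac1{h+2}.
\]
Fatou's lemma and stationarity give $\Prob(x_0\neq y_0)\geq\frac1{h+2}$.
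\end{proof}
\end{proposition}

\begin{remark}[Higher Dimensions]
Theorem~\ref{thm:Lower} holds in every dimension $d\geq2$. Impose the rules in
each plane $\Z^2\times\{k\}$, for $k\in\Z^{d-2}$, and use the same packing
$\mathcal P$ in all these planes. Both proofs then apply plane by plane.
\end{remark}

\begin{remark}[Aperiodic Instances]
The SFTs built in~\cite{GaySa23} are aperiodic, which ours are not. This plays no
role in the theorem, but it can be restored. Fix a stable aperiodic SFT $Z$, such
as the enhanced Robinson tiling of~\cite{GaySa21}, and consider
$\Omega_\F\times Z$. If $\Omega_\F$ is stable, so is the product: repair its two
layers independently, conditionally on the noisy configuration. If $\Omega_\F$ is
unstable, so is the product: pair the noisy configuration above with an
independent stationary element of $Z$, and project any repair onto the first
layer.
\end{remark}


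\section{\texorpdfstring{$\Pi_4$}{Pi4} Upper Bound on the Stability}
\label{sec:Upper}

In this section, $d$, $\A$ and $\F$ are arbitrary, and we only rely on
Section~\ref{sec:Framework}.

\subsection{Finite Descriptions of Measure Sets}

For $n\geq1$, call a probability measure on configurations \emph{$n$-invariant}
if, for each basis vector $e_k$, its marginals on $B_{n-1}$ and on $B_{n-1}+e_k$
coincide up to translation. A measure is invariant exactly when it is
$n$-invariant for all $n$.

\begin{definition}[Local Constraints]
Let $\mathcal N_m(\epsilon)$ be the set of $m$-invariant laws of pairs $(x,b)$
such that $b|_{B_m}$ is a Bernoulli noise of parameter $\epsilon$ and, almost
surely, each forbidden pattern of $x$ lying inside $B_m$ contains an obscured
cell.

Let $\mathcal J_n$ be the set of $n$-invariant laws of pairs $(x,y)$ of
configurations on $\A$ such that, almost surely, $y$ has no forbidden pattern
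inside $B_n$.
\end{definition}

These are two decreasing sequences of compact sets. The intersection of the first
is the set of laws of $\epsilon$-noisy pairs. The intersection of the second is
the set of laws of stationary pairs $(x,y)$ with $y\in\Omega_\F$.

For rationals $\delta,\epsilon\in(0,1]$ and integers $m\geq n\geq1$, let
$\Phi(\delta,\epsilon,n,m)$ be the following statement: \emph{for every
$\lambda\in\mathcal N_m(\epsilon)$, there exists $\kappa\in\mathcal J_n$ such
that}
\begin{equation} \label{eq:Close}
\kappa(x_0\neq y_0)\leq\delta
\quad\text{and}\quad
\sum_{w\in\A^{B_n}}
\bigl|\lambda(x|_{B_n}=w)-\kappa(x|_{B_n}=w)\bigr|<\frac1n .
\end{equation}

This statement is decidable, uniformly in $\F$ and its four parameters. Indeed, it
only involves the marginal of $\lambda$ on $B_m$ and that of $\kappa$ on $B_n$,
and any probability vector on a finite window is the marginal of some measure. We
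may therefore quantify over two finite-dimensional real vectors. All the
conditions on these vectors are finite conjunctions of linear inequalities with
computable rational coefficients.

\subsection{A Characterisation of Stability}

\begin{proposition} \label{prop:Sandwich}
For all rationals $\delta,\epsilon\in(0,1]$,
\[
D_\F(\epsilon)<\delta
\quad\Longrightarrow\quad
\forall n\geq1,\ \exists m\geq n,\ \Phi(\delta,\epsilon,n,m)
\quad\Longrightarrow\quad
D_\F(\epsilon)\leq\delta .
\]

\begin{proof}
Assume $D_\F(\epsilon)<\delta$ and fix $n$. Let $O$ be the set of laws $\lambda$
for which some $\kappa\in\mathcal J_n$ satisfies~\eqref{eq:Close}. It is a union
of open sets, one for each $\kappa$, so it is open. By assumption, it contains
$\bigcap_m\mathcal N_m(\epsilon)$. The compact sets
$\mathcal N_m(\epsilon)\setminus O$ decrease and have empty intersection, so they
are empty for large $m$. This is the first implication.

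Assume now the middle statement. Let $\mu\in\M_\F^\B(\epsilon)$, and let $\lambda$
be the law of an $\epsilon$-noisy pair whose first coordinate has law $\mu$. As
$\lambda$ belongs to every $\mathcal N_m(\epsilon)$, for each $n$ there is a
$\kappa_n\in\mathcal J_n$ satisfying~\eqref{eq:Close}. Any limit point $\kappa$ of
this sequence lies in $\bigcap_n\mathcal J_n$, has first marginal $\mu$, and
satisfies $\kappa(x_0\neq y_0)\leq\delta$. Hence $d_B(\mu,\M_\F)\leq\delta$.
\end{proof}
\end{proposition}

\begin{theorem}[Upper Bound for Stability] \label{thm:Upper}
In any dimension, $P_{stab}$ belongs to $\Pi_4$.

\begin{proof}
The function $D_\F$ is non-decreasing. By Proposition~\ref{prop:Sandwich}, we thus
have $\F\in P_{stab}$ if and only if $\Omega_\F\neq\emptyset$ and
\[
\forall\delta\in\Q\cap(0,1],\ \exists\epsilon\in\Q\cap(0,1],\
\forall n\geq1,\ \exists m\geq n,\quad\Phi(\delta,\epsilon,n,m).
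\]
The first condition is $\Pi_1$ and the second is $\Pi_4$, so their conjunction is
$\Pi_4$.
\end{proof}
\end{theorem}


\end{document}
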